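\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}
\newcommand\PP{{\mathbb P}}
\newcommand\CC{{\mathbb C}}
\newcommand\C{{\mathcal C}}
\newcommand\F{{\mathcal F}}
\newcommand\G{{\mathcal G}}
\newcommand\I{{\mathcal I}}
\newcommand\LL{{\mathcal L}}
\newcommand\oo{{\mathcal O}}
\newcommand\HOM{\mathcal{H}om}
\newcommand\ext{\mathcal{E}xt}
\newcommand\bw[1]{{\textstyle\bigwedge^{#1}}}

\begin{document}

\title{On the sextic adjoint to an IHS fourfold of degree $12$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
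We give a short proof of G.~Kapustka's theorem that the hypersurface adjoint to a
birational image of degree $12$ of an irreducible holomorphic symplectic fourfold
is an EPW sextic. The assumption $b_2=23$ is not needed.
\end{abstract}

\maketitle

\section{Introduction}

A compact K\"ahler fourfold $X$ is called \emph{irreducible holomorphic symplectic
(IHS)} if it is simply connected and $H^0(\Omega^2_X)$ is spanned by a nowhere
degenerate form. O'Grady \cite{O2} proposed to classify those that are numerically
equivalent to the Hilbert square of a $K3$ surface by means of the map
$\varphi=\varphi_{|H|}$, where $H$ is an ample divisor with $H^4=12$. This note
deals with the case where $\varphi$ is a morphism that is birational onto its image
$X'$. The singular locus of $X'$ then carries a scheme structure $C$, given by the
conductor
\[
\C=\{u\in\oo_{X'}\mid u\cdot\varphi_*\oo_X\subset\oo_{X'}\}.
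\]

Let us recall the sextics of Eisenbud, Popescu and Walter \cite[Ex.~9.3]{EPW}. We
write $\oo$ and $\Omega^p$ for $\oo_{\PP^5}$ and $\Omega^p_{\PP^5}$, and we put
$W=H^0(\oo(1))$. The wedge product is a symplectic form on
$\bw3W=H^0(\Omega^2(3))$. Every $10$-dimensional subspace $A\subset\bw3W$ has an
evaluation map
\[
f_A\colon A\otimes\oo\to\Omega^2(3).
\]
Both bundles have rank $10$, and $\det f_A$ is a form of degree $6$. If $A$ is
Lagrangian and $\det f_A\neq0$, the scheme $S_A=\{\det f_A=0\}$ is called an
\emph{EPW sextic}. Our aim is to prove the following:

\begin{thm}\label{main}
Let $X$ be an IHS fourfold and $H$ an ample divisor on $X$ with $H^4=12$. Assume
that $|H|$ defines a morphism that is birational onto its image $X'$. Then $X'$ is a
hypersurface in $\PP^5$, the scheme $C$ lies on exactly one sextic $S$, and $S$ is an
EPW sextic.
\end{thm}

With the additional hypothesis $b_2(X)=23$ this is the main theorem of G.~Kapustka
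\cite[Thm.~1.1]{K2}. We deduce it from a criterion in which $X$ does not appear.

\begin{prop}\label{crit}
Let $\G$ be a coherent torsion sheaf on $\PP^5$ such that
\begin{itemize}
\item[(a)] $h^2(\G)=1$, and all other groups $H^q(\G(k))$ with $-3\le k\le2$ vanish,
except possibly $H^4(\G(-3))$;
\item[(b)] $\ext^1(\G,\oo(-6))\simeq\G$.
\end{itemize}
Then $\G(3)\simeq\coker f_A$ for a Lagrangian subspace $A\subset\bw3W$ with
$\det f_A\neq0$.
\end{prop}

The idea is the following. By (a), the Beilinson spectral sequence has only two
terms, and it gives $\G(3)\simeq\coker f_A$ for some subspace $A$. This sheaf
determines $A$, and dualizing it replaces $A$ by $A^\perp$. So (b) forces
$A=A^\perp$. To obtain the theorem we take for $\G$ the ideal of $C$ in $S$, twisted
by $\oo(6)$.

The plan of resolving a self-dual sheaf on the sextic comes from \cite{O1} and
\cite{K2}. The proof in \cite{K2} starts from the Beilinson monad of
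$\varphi_*\oo_X(2H)$, which has eight entries and must first be reduced. It then
shows that the self-duality is symmetric rather than skew, lifts it to a symmetric
map of complexes by the methods of \cite{EPW}, and passes to the sextic through a
mapping cone. We need none of these steps, for two reasons: we work on the sextic
from the start, and \emph{any} isomorphism in (b) suffices. Moreover, a count of
quadrics in the manner of Castelnuovo replaces Guan's theorem on Betti numbers and
the Hitchin--Sawon formula.

Two further ingredients are known, and we include their proofs. The uniqueness of
$S$ is classical adjunction, used in this setting in \cite{K1}. Lemma~\ref{dual}
combines the self-linkage of the conductor (see Kleiman and Ulrich \cite{KU}) with
the pairing attached to a self-linked scheme (see Casnati and Catanese
\cite[\S1]{CC}).

The classification problem behind \cite{K2} has advanced since then. Debarre,
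Huybrechts, Macr\`i and Voisin \cite{DHMV} proved that a numerical Hilbert square
is of $K3^{[2]}$ type. Building on this, a recent preprint of Fu, Wang and Zheng
\cite{FWZ} reaches the same conclusion whenever $b_2=23$. Polarized fourfolds of
$K3^{[2]}$ type with $H^4=12$ form an irreducible family (see \cite{DM}) whose
general member is a double cover of a sextic \cite{O1}, and defining a birational
morphism is an open condition on $(X,H)$. These results therefore imply that the
hypotheses of Theorem~\ref{main} are never met when $b_2=23$, as was expected in
\cite{K2}. That route depends on the existence of Lagrangian fibrations, the study of
their singular fibers and the global Torelli theorem. We neither use nor reprove
it.

\section{Preliminaries}

Let $(X,H)$ be as in Theorem~\ref{main}. The canonical bundle of $X$ is trivial, and
$h^q(\oo_X)=1,0,1,0,1$ for $q=0,\dots,4$. By Kodaira vanishing, $\oo_X(kH)$ has
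cohomology only in degree $0$ if $k>0$, and only in degree $4$ if $k<0$. The
Riemann--Roch formula reads
\begin{equation}\label{RR}
\chi(\oo_X(kH))=\tfrac12k^4+ak^2+3,\qquad\text{where } a=\tfrac1{24}c_2(X)H^2 .
\end{equation}

\begin{prop}\label{numbers}
The image $X'$ is a hypersurface of degree $12$ in $\PP^5$. We have $a=\frac52$,
$h^0(\oo_X(H))=6$ and $h^0(\oo_X(2H))=21$.
\end{prop}

\begin{proof}
Write $h^0(\oo_X(H))=e+5$. Then $X'\subset\PP^{e+4}$ is a non-degenerate fourfold of
degree $12$, so $e\ge1$. From (\ref{RR}) we get $a=e+\frac32$ and
$h^0(\oo_X(2H))=4e+17$. Hence $X'$ lies on at least
\[
\binom{e+6}2-(4e+17)=\binom{e+2}2-3
\]
independent quadrics. Cut $X'$ successively by four general hyperplanes. Each
section spans its hyperplane, and the first three are irreducible
\cite[Prop.~18.10]{Har}. The last is a set $\Gamma$ of $12$ points spanning $\PP^e$.
A quadric through an irreducible non-degenerate variety contains no hyperplane, so
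our quadrics stay independent at each step. Thus $\Gamma$ imposes at most three
conditions on the quadrics of $\PP^e$. Four distinct points that do not all lie on a
line impose four conditions. So $\Gamma$ lies on a line, and $e=1$.
\end{proof}

We shall use the following standard facts about $\PP^5$. The third exterior power of
the Euler sequence is
\begin{equation}\label{euler}
0\to\LL\to\bw3W\otimes\oo\to\Omega^2(3)\to0,\qquad \LL=\Omega^3(3).
\end{equation}
Bott's formula gives $H^0(\LL)=H^1(\LL)=0$, whence the identification
$H^0(\Omega^2(3))=\bw3W$ made above. The fiber of $\LL$ at $x$ is $\bw3W_x$, where
$W_x\subset W$ is the $5$-dimensional space of forms vanishing at $x$. Since
$\bw6W_x=0$, we have $\LL^\perp=\LL$, and so $\Omega^2(3)^\vee\simeq\LL$.

Finally, we recall two results of Beilinson \cite{Be}. The endomorphisms of
$\Omega^p$ are the scalars. For every coherent sheaf $\mathcal E$ on $\PP^5$ there is
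a spectral sequence
\begin{equation}\label{beil}
E_1^{p,q}=H^q(\mathcal E(p))\otimes\Omega^{-p}(-p),\qquad -5\le p\le0,
\end{equation}
converging to $\mathcal E$ in total degree $0$ and to zero in all other degrees (see
also \cite[Prop.~8.28]{Hu}).

\section{The proof of Theorem \ref{main}}

We first find the sextic and then check the two conditions of
Proposition~\ref{crit}.

Let $g$ be the equation of $X'$, an irreducible form of degree $12$. Since $H$ is
ample, $\varphi$ is finite. Evaluation at $1$ identifies
$\HOM(\varphi_*\oo_X,\oo_{X'})$ with $\C$. Duality for finite morphisms
\cite[Ex.~III.6.10, III.7.2]{H} says that
$\HOM(\varphi_*\oo_X,\omega_{X'})\simeq\varphi_*\omega_X$ as
$\varphi_*\oo_X$-modules. As $\omega_{X'}=\oo_{X'}(6)$ and $\omega_X=\oo_X$, this is
an isomorphism of $\varphi_*\oo_X$-modules $\C(6)\simeq\varphi_*\oo_X$. The ideal
$\I_C\subset\oo$ is the preimage of $\C$, so we have an exact sequence
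\begin{equation}\label{seq1}
0\to\oo(-6)\xrightarrow{\ g\ }\I_C(6)\to\varphi_*\oo_X\to0 .
\end{equation}
It gives $H^0(\I_C(6))\simeq H^0(\oo_X)=\CC$. Thus $C$ lies on a unique sextic
$S=\{s=0\}$. We scale $s$ so that it maps to $1\in H^0(\oo_X)$; then
\begin{equation}\label{gen}
\C(6)=s\cdot\varphi_*\oo_X .
\end{equation}
Note that $s$ and $g$ are coprime. Define $\G\subset\oo_S(6)$ by the exact sequence
\begin{equation}\label{seq2}
0\to\oo\xrightarrow{\ s\ }\I_C(6)\to\G\to0 .
\end{equation}

\begin{lemm}\label{coh}
The sheaf $\G$ satisfies condition {\rm(a)}.
\end{lemm}

\begin{proof}
Let $-3\le k\le2$. Line bundles on $\PP^5$ have no cohomology in degrees
$1,\dots,4$. Hence (\ref{seq1}), (\ref{seq2}) and Proposition~\ref{numbers} give
\begin{align*}
h^0(\G(k))&=h^0(\oo_X(kH))-h^0(\oo(k))=0,\\
h^q(\G(k))&=h^q(\oo_X(kH))\qquad\text{for } q=1,2,3,\\
\chi(\G(k))&=\chi(\oo_X(kH))+\chi(\oo(k-6))-\chi(\oo(k))=\tfrac14(k^2-1)(k^2-4).
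\end{align*}
The only non-zero number in the second line is $h^2(\G)=1$, and $h^5(\G(k))=0$
because $\G$ is supported on $S$. The third line now shows that $h^4(\G(k))=0$ for
$-2\le k\le2$.
\end{proof}

\begin{lemm}\label{dual}
The sheaf $\G$ satisfies condition {\rm(b)}.
\end{lemm}

\begin{proof}
We claim that $(u,v)\mapsto uv/g$ is a pairing $\G\times\G\to\oo_S$ which induces an
isomorphism $\G\simeq\HOM(\G,\oo_S)$. The twists agree because $\G\subset\oo_S(6)$
and $\deg g=12$, so we can check the claim on a standard affine chart $\Spec R$ of
$\PP^5$.

Let $I\subset R$ be the ideal of $C$. Put $R'=R/(g)$, and let $B\supset R'$ be the
coordinate ring of the preimage of the chart in $X$. Then $B$ is a domain in which
$s\neq0$, and $I/(g)=sB$ by (\ref{gen}). For $u\in R$ we obtain
\begin{equation}\label{link}
uI\subset(s,g)\iff usB\subset sR'\iff uB\subset R'\iff u\in I,
\end{equation}
where the last step is the definition of the conductor.

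Now put $T=R/(s)$ and $J=I/(s)$. The element $g\in J$ is not a zero divisor in $T$.
By (\ref{link}), each $u\in J$ defines a homomorphism $J\to T$, $v\mapsto uv/g$, and
$u$ is recovered as its value at $g$. Conversely, let $\psi\colon J\to T$ be a
homomorphism and put $u=\psi(g)$. Then $uv=g\psi(v)$ for all $v\in J$. So $u\in J$ by
(\ref{link}), and $\psi(v)=uv/g$. The claim follows.

It remains to apply $\HOM(\G,\cdot)$ to $0\to\oo(-6)\xrightarrow{s}\oo\to\oo_S\to0$.
Since $s$ annihilates $\G$, we get $\HOM(\G,\oo_S)\simeq\ext^1(\G,\oo(-6))$.
\end{proof}

By Proposition~\ref{crit}, proved in the next section, $\G(3)\simeq\coker f_A$ with
$A$ Lagrangian and $\det f_A\neq0$. By Cramer's rule $\det f_A$ annihilates $\G$. In
particular it annihilates the class of $g$ in $H^0(\G(6))$, which means that $s$
divides $g\det f_A$. Hence $s$ divides $\det f_A$. Both forms have degree $6$, so
$S=S_A$ as schemes. \qed

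\section{The proof of Proposition \ref{crit}}

For any $10$-dimensional subspace $A\subset\bw3W$, Lagrangian or not, put
$\F_A=\coker f_A$ and denote by $p_A\colon\Omega^2(3)\to\F_A$ the projection. By
(\ref{euler}),
\begin{equation}\label{FA}
\F_A=(\bw3W\otimes\oo)/(\LL+A\otimes\oo).
\end{equation}

\subsection{The resolution}
Apply (\ref{beil}) to $\mathcal E=\G(2)$ and put $A=H^4(\G(-3))$. By (a), the only
terms are $E_1^{-5,4}=A\otimes\oo(-1)$ and $E_1^{-2,2}=\Omega^2(2)$, in total degrees
$-1$ and $0$. The differential $d_3$ between them is therefore injective with
cokernel $\G(2)$. After a twist we have an exact sequence
\begin{equation}\label{res}
0\to A\otimes\oo\to\Omega^2(3)\to\G(3)\to0 .
\end{equation}
Since $\G$ is a torsion sheaf, $\dim A=10$. Taking global sections embeds $A$ in
$\bw3W$, and the first map becomes $f_A$. So $\det f_A\neq0$ and $\G(3)\simeq\F_A$.
Moreover, the global sections of $\Omega^2(3)$ killed by $p_A$ are exactly the
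elements of $A$.

\subsection{The duality}
We have to show that $A=A^\perp$. The symplectic form identifies the transpose of
$f_A\colon A\otimes\oo\to(\bw3W\otimes\oo)/\LL$ with the natural map
\[
\LL=\LL^\perp\to(\bw3W/A^\perp)\otimes\oo .
\]
Its cokernel is $\ext^1(\F_A,\oo)$ by (\ref{res}), and it is $\F_{A^\perp}$ by
(\ref{FA}). Thus (b) provides an isomorphism
\[
\theta\colon\F_{A^\perp}\simeq\ext^1(\G(3),\oo)\simeq\G(3)\simeq\F_A .
\]
Since $\Ext^1(\Omega^2(3),\oo)=H^1(\LL)=0$, the map
$\theta\circ p_{A^\perp}\colon\Omega^2(3)\to\F_A$ lifts through (\ref{res}) to an
endomorphism of $\Omega^2(3)$, that is, to a scalar $\lambda$. In other words
\[
\theta\circ p_{A^\perp}=\lambda\,p_A .
\]
The left side is a surjection onto a non-zero sheaf, so $\lambda\neq0$. It kills the
sections in $A^\perp$, hence so does $p_A$. Therefore $A^\perp\subset A$, and equality
holds because both spaces have dimension $10$. \qed

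\begin{rem}
Proposition~\ref{crit} also applies to the double covers studied by O'Grady. Suppose
that $\varphi_{|H|}$ is the quotient of $X$ by an involution, followed by an
embedding of the quotient as a sextic $S\subset\PP^5$. Write
$\varphi_*\oo_X=\oo_S\oplus\G$. Here again $h^0(\oo_X(H))=6$ and $a=\frac52$, so the
three formulas in the proof of Lemma~\ref{coh} hold and give (a). Duality for
$\varphi$ gives $\oo_S\oplus\G\simeq\oo_S\oplus\HOM(\G,\oo_S)$. Cancelling $\oo_S$ by
the Krull--Schmidt theorem \cite{At}, we obtain (b). The form $\det f_A$ vanishes on
the integral sextic $S$, which is the support of $\G$. We recover the result of
\cite{O1} that $S$ is an EPW sextic.
\end{rem}

\begin{thebibliography}{DHMV}

\bibitem[At]{At} M.~F.~Atiyah, \emph{On the Krull--Schmidt theorem with application to
sheaves}, Bull. Soc. Math. France 84 (1956), 307--317.

\bibitem[Be]{Be} A.~A.~Beilinson, \emph{Coherent sheaves on $\PP^n$ and problems of
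linear algebra}, Funct. Anal. Appl. 12 (1978), 214--216.

\bibitem[CC]{CC} G.~Casnati, F.~Catanese, \emph{Quadratic sheaves and self-linkage},
arXiv:math/0106104.

\bibitem[DHMV]{DHMV} O.~Debarre, D.~Huybrechts, E.~Macr\`i, C.~Voisin, \emph{Computing
Riemann--Roch polynomials and classifying hyper-K\"ahler fourfolds}, J. Amer. Math.
Soc. 37 (2024), 151--185.

\bibitem[DM]{DM} O.~Debarre, E.~Macr\`i, \emph{On the period map for polarized
hyperk\"ahler fourfolds}, arXiv:1704.01439.

\bibitem[EPW]{EPW} D.~Eisenbud, S.~Popescu, C.~Walter, \emph{Lagrangian subbundles and
codimension $3$ subcanonical subschemes}, Duke Math. J. 107 (2001), 427--467.

\bibitem[FWZ]{FWZ} J.~Fu, S.~Wang, Z.~Zheng, \emph{Hyperk\"ahler fourfolds with
$b_2=23$ are of $K3^{[2]}$ type}, arXiv:2612.04197.

\bibitem[Har]{Har} J.~Harris, \emph{Algebraic Geometry: A First Course}, Grad. Texts in
Math. 133, Springer, 1992.

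\bibitem[H]{H} R.~Hartshorne, \emph{Algebraic Geometry}, Grad. Texts in Math. 52,
Springer, 1977.

\bibitem[Hu]{Hu} D.~Huybrechts, \emph{Fourier--Mukai Transforms in Algebraic Geometry},
Oxford Univ. Press, 2006.

\bibitem[K1]{K1} G.~Kapustka, \emph{On irreducible symplectic $4$-folds numerically
equivalent to $(K3)^{[2]}$}, arXiv:1004.3177.

\bibitem[K2]{K2} G.~Kapustka, \emph{On IHS fourfolds with $b_2=23$}, with an appendix
joint with M.~Kapustka, Michigan Math. J. 65 (2016); arXiv:1403.1074.

\bibitem[KU]{KU} S.~Kleiman, B.~Ulrich, \emph{Gorenstein algebras, symmetric matrices,
self-linked ideals, and symbolic powers}, Trans. Amer. Math. Soc. 349 (1997),
4973--5000.

\bibitem[O1]{O1} K.~G.~O'Grady, \emph{Irreducible symplectic $4$-folds and
Eisenbud--Popescu--Walter sextics}, Duke Math. J. 134 (2006), 99--137.

\bibitem[O2]{O2} K.~G.~O'Grady, \emph{Irreducible symplectic $4$-folds numerically
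equivalent to $(K3)^{[2]}$}, Commun. Contemp. Math. 10 (2008), 553--608.

\end{thebibliography}

\end{document}
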